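\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\De}{\Delta}
\newcommand{\low}{\mathrm{low}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{\bf Cluster structures on schemes of bands:\\ all types, integral forms, and $U$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

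\begin{abstract}
Francone and Leclerc showed that, for a simply-laced group in characteristic $0$, the ring of functions on the scheme of bands is a cluster algebra, and its subring of $U$-invariants is an upper cluster algebra. We prove both statements over $\Z$, for every simple simply-connected group $G$, and for bands modelled on a large class of bi-infinite words. This identifies the Geiss--Hernandez--Leclerc cluster algebra of every Cartan type with the ring of a scheme of bands. We then decide when the $U$-invariants are generated by cluster variables: in characteristic $0$, this happens if and only if the centre of $G$ is non-trivial. The obstruction in types $E_8$, $F_4$ and $G_2$ comes from $K_2$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Many Grothendieck rings attached to quantum affine algebras are cluster algebras, and some of them are also rings of functions on spaces built from an algebraic group. For a simple Lie algebra $\g$, Geiss, Hernandez and Leclerc defined a cluster algebra $\cA_{w_0}(\g)$ of infinite rank, whose completion describes the Grothendieck ring of a category $\mathcal O$ for shifted quantum affine algebras. They treated types $A,D,E$ in \cite{GHL1} and the other types in \cite{GHL2}. This algebra enlarges a cluster algebra $\cA_e(\g)$ studied earlier in \cite{HL}.

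In types $A,D,E$, Francone and Leclerc \cite{FL} found the corresponding space. It is the scheme of $(G,c)$-bands, where $G$ is the simply-connected group of $\g$ and $c$ is a Coxeter element. Over an algebraically closed field $K$ of characteristic $0$, they proved that its ring of functions is $K\otimes\cA_{w_0}(\g)$ \cite[Theorem 1.3]{FL}. They also proved that the invariants of a maximal unipotent subgroup $U$ form the upper cluster algebra of $\cA_e(\g)$ \cite[Theorem 1.4]{FL}, and that the word ``upper'' can be dropped in type $A$. Kamnitzer, Labelle, Leroux-Lapierre, Pinet and Weekes \cite{KLLPW} then identified the ring of bands with the complexified Grothendieck ring of integral modules of finite length, again in types $A,D,E$.

Two questions remain. Does the first theorem hold in all types and over $\Z$? Are the $U$-invariants generated by cluster variables? We answer both. Let $G$ be a split simple simply-connected group over $\Z$, with simple root subgroups $U_i$ and the usual lifts $\bar s_i$ of the simple reflections.

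\begin{Def}\label{def:band}
Let $\bi=(i_k)_{k\in\Z}$ be a word in the vertices of the Dynkin diagram of $G$. A $(G,\bi)$-band is a sequence $(g_k)_{k\in\Z}$ of points of $G$ such that
\[
g_{k-1}g_k^{-1}\in U_{i_k}\bar s_{i_k}\qquad(k\in\Z).
\]
The word $\bi$ is \emph{full} if each of its half-infinite segments can be changed, by finitely many braid moves, into one having a reduced word for the longest element $w_0$ as a segment.
\end{Def}

Bands are the points of an affine scheme $B(G,\bi)$ over $\Z$, whose ring we denote by $R(G,\bi)$. Repeating a word for $c$ gives a full word, and its bands are the $(G,c)$-bands. Our first main result is the following.

\begin{Thm}\label{thm:A}
Let $G$ be of any type and let $\bi$ be full. Then $R(G,\bi)$ is a cluster algebra over $\Z$, equal to its upper cluster algebra. It has an initial cluster made of generalized minors of the $g_k$.
\end{Thm}

For non simply-laced $\g$, the algebra $\cA_{w_0}(\g)$ is obtained from a larger, simply-laced group, and from a word which is not a power of a Coxeter word.

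\begin{Cor}\label{cor:GHL}
Let $G$ have the type of $\g$ if $\g$ is simply-laced, and type $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ if $\g$ has type $B_n$, $C_n$, $F_4$, $G_2$ respectively. There is a full periodic word $\bi$ such that
\[
\cA_{w_0}(\g)\simeq R(G,\bi).
\]
In particular $\cA_{w_0}(\g)$ is a polynomial ring over $\Z[G]$, is factorial, and equals its upper cluster algebra.
\end{Cor}

The group $G$ acts on bands by right multiplication. The principal minors of the $g_k$ are $U$-invariant, and they form the initial cluster of a cluster algebra $\cB$. For the word of Corollary~\ref{cor:GHL} we have $\cB=\cA_e(\g)$. Our second main result is the following.

\begin{Thm}\label{thm:B}
Let $G$ be of any type and let $\bi$ be full.
\begin{itemize}
\item[(i)] The ring $R(G,\bi)^U$ is the upper cluster algebra of $\cB$, over $\Z$.
\item[(ii)] If $G$ is not of type $E_8$, $F_4$ or $G_2$, then $K\otimes\cB=K\otimes R(G,\bi)^U$ for every field $K$ of characteristic $0$.
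\item[(iii)] If $G$ is of type $E_8$, $F_4$ or $G_2$, there is no field $K$ for which $K\otimes\cB\to K\otimes R(G,\bi)^U$ is onto.
\end{itemize}
\end{Thm}

Thus, in characteristic $0$, the algebra $\cA_e(\g)$ equals its upper cluster algebra for every simple Lie algebra $\g$ except $E_8$. We do not know whether (ii) holds in every positive characteristic. Note that the description of a Grothendieck ring in \cite[Theorem 4.2]{HL} uses a completion of $\cA_e(\g)$, whereas Theorem~\ref{thm:B} concerns the algebra itself.

Let us indicate how the proofs relate to earlier work. The argument of \cite{FL} rests on Oya's theorem that $\C[G]$ is a cluster algebra \cite{O}. Oya, Qin and Yakimov \cite{OQY} proved an integral version, excluding $F_4$ and inverting $2$ in type $G_2$; see also \cite{DD} on generators of coordinate rings. We do not use these results. Instead we prove Theorem~\ref{thm:A} locally, in the spirit of Muller \cite{M}, and show that the localizations cover the spectrum of the cluster algebra. Our seeds are those of double Bott--Samelson cells \cite{SW}, whose link with finite bands is credited to Qin in \cite{FL}. Lemma~\ref{lem:reflect} is a form of the reflection maps of \cite{SW}, and the use of factoriality follows \cite{GLS}. The passage from $\g$ to a simply-laced diagram comes from \cite{FO,FHOO}. An application of it to the quivers of $\cA_{w_0}(\g)$ is announced in \cite{GHL2}.

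For Theorem~\ref{thm:B}(iii) one has to control all the cluster variables at once. We show that they take only the values $0,1,-1$ at certain bands (Proposition~\ref{prop:values}). The proof restricts the $K_2$-class of Fock and Goncharov \cite{FG2} to the fixed locus of a torus. It also uses the relation between valuations and volume forms emphasized in \cite{GHK}.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:SL2} treats $SL(2)$. Section~\ref{sec:bands} gives the basic properties of bands. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Sections~\ref{sec:cluster} and~\ref{sec:U}, and Corollary~\ref{cor:GHL} in Section~\ref{sec:qaa}.

\section{Setup}\label{sec:setup}

\subsection{Algebraic groups}

Let $T$ be a split maximal torus of $G$, and $U,U^-$ opposite maximal unipotent subgroups. Let $W$ be the Weyl group and $N$ the length of $w_0$. We use Bourbaki's numbering and write $\alpha_i=\sum_jc_{ji}\varpi_j$. For a positive root $\alpha$ we fix a root homomorphism $\varphi_\alpha:SL(2)\to G$ over $\Z$, with one-parameter subgroups $e_\alpha(t)\in U$ and $f_\alpha(t)\in U^-$. For $\alpha=\alpha_i$ we write $e_i,f_i$. The elements $\bar s_i=e_i(-1)f_i(1)e_i(-1)$ satisfy the braid relations. They define lifts $\bar w$ of the elements $w\in W$, and generate a finite group $\overline W$. Put
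\[
z_i(t)=e_i(t)\bar s_i=\bar s_if_i(-t).
\]
For a reduced word $(j_1,\dots,j_r)$ of $u\in W$, the product $z_{j_1}(t_1)\cdots z_{j_r}(t_r)$ is an isomorphism
\begin{equation}\label{eq:cell}
\A^r\longrightarrow U\bar u\cap\bar uU^-.
\end{equation}

On the big cell $U^-TU$ we write $g=[g]_-[g]_0[g]_+$. The functions $\De_j(g)=[g]_0^{\varpi_j}$ are regular on $G$, and the big cell is the locus where $\De=\prod_j\De_j$ is invertible. For $i\ne j$, the function $\De_j$ is invariant under multiplication by $\bar s_i$ on either side. The generalized minors are $\De_{u\varpi_j,v\varpi_j}(g)=\De_j(\bar u^{-1}g\bar v)$. If $us_i>u$ and $vs_i>v$, then by \cite[Theorem 1.17]{FZ1}
\begin{equation}\label{eq:FZ}
\De_{u\varpi_i,v\varpi_i}\De_{us_i\varpi_i,vs_i\varpi_i}-\De_{us_i\varpi_i,v\varpi_i}\De_{u\varpi_i,vs_i\varpi_i}=\prod_{j\ne i}\De_{u\varpi_j,v\varpi_j}^{-c_{ji}}.
\end{equation}
A computation in $SL(2)$ gives
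\begin{equation}\label{eq:lin}
\De_i(z_i(t)g)=t\,\De_i(g)-\De_i(\bar s_i^{-1}g).
\end{equation}

The ring $\Z[G]$ is factorial, because $\Q[G]$ is factorial and the fibres of $G$ over $\Z$ are integral. Its units are $\pm1$. Each $\De_j$ is prime: its factors are semi-invariant under $U^-T\times TU$, with dominant weights adding up to $\varpi_j$, and $\De_j(1)=1$.

\subsection{Cluster algebras}

Seeds may be infinite, but they are locally finite, and only finite sequences of mutations are allowed. For a variable $x$ of a seed $\Sigma$ with exchange matrix $(b_{yx})$, put $\hat x=\prod_yy^{b_{yx}}$. If $x$ is mutable and $\hat x=M_+/M_-$ in lowest terms, the mutation $\mu_x$ replaces $x$ by $x'=(M_++M_-)/x$. We count frozen variables among the cluster variables. The \emph{cluster algebra} is the ring generated by the cluster variables. The \emph{upper cluster algebra} is the intersection, over all seeds $\Sigma$, of the rings $\cL(\Sigma)$ of Laurent polynomials over $\Z$. It contains the cluster algebra, by the Laurent phenomenon.

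\begin{Lem}\label{lem:div}
Let $A$ be a ring lying between a cluster algebra and its upper cluster algebra.
\begin{itemize}
\item[(i)] A mutable variable $x$ of $\Sigma$ divides, in $A$, no monomial in the variables of $\mu_x\Sigma$.
\item[(ii)] If $A$ is graded by a lattice and one cluster is homogeneous, then all clusters are homogeneous.
\end{itemize}
\end{Lem}

\begin{proof}
For such a monomial $m$ we have $m/x=mx'/(M_++M_-)\notin\cL(\mu_x\Sigma)$, which gives (i). Suppose that $\Sigma$ is homogeneous. If $M_+$ and $M_-$ had different degrees, then $x$ would divide each of them, contrary to (i). So $x'$ is homogeneous.
\end{proof}

\subsection{Seeds of signed words}

A \emph{signed word} is a sequence of letters placed on a line, each with a colour $i$ (a vertex of the Dynkin diagram) and a sign $\epsilon=\pm1$. The letters of colour $j$ cut the line into \emph{chambers} of colour $j$. We attach a variable to each chamber, and freeze it if the chamber is unbounded. A letter of colour $i$ separates two chambers $x_-$ (on the left) and $x_+$ of colour $i$. It lies inside one chamber $x_j$ of each other colour. The exchange matrix is defined by letting this letter contribute the factors
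\begin{equation}\label{eq:rule}
\Bigl(x_+\prod_{j\ne i}x_j^{c_{ji}/2}\Bigr)^{\epsilon}\ \text{to }\hat x_-,\qquad
\Bigl(x_-\prod_{j\ne i}x_j^{c_{ji}/2}\Bigr)^{-\epsilon}\ \text{to }\hat x_+,\qquad
\Bigl(\frac{x_+}{x_-}\Bigr)^{\epsilon c_{ij}/2}\ \text{to }\hat x_j.
\end{equation}
Half-integers survive only between frozen variables. A bounded chamber of a segment has the same $\hat x$ in the segment as in the whole word. So the cluster variables of a segment are cluster variables of the whole word.

A \emph{configuration} $(a_k\,;\,b_l)$ is a pair of sequences of points of $G$ over a field, with
\[
a_{k-1}\in U^-\bar s_{i_k}U^-a_k,\qquad b_{l-1}\in b_lU\bar s_{j_l}U.
\]
Shuffle the letters $i_k$, taken positive, with the letters $j_l$, taken negative. To a gap of the shuffle we attach the indices $(k,l)$ reached at that point. The chamber of colour $j$ containing this gap gets the variable $\De_j(a_kb_l)$, which does not depend on the gap. We use the following known facts; see \cite[\S3]{FG1}, \cite[\S3]{SW} and \cite[Remark 2.14]{BFZ}.

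\begin{Prop}\label{prop:moves}
\begin{itemize}
\item[(i)] Exchanging two adjacent letters of opposite signs does not change the seed if their colours differ. If their colours agree, it is the mutation at the chamber between them, and the exchange relation is an instance of \eqref{eq:FZ}.
\item[(ii)] Apply a braid move to consecutive letters of the same sign, and change the intermediate terms of the configuration accordingly. The new seed is obtained by a sequence of mutations at chambers enclosed between these letters.
\end{itemize}
\end{Prop}

In particular the cluster variables of a configuration do not depend on the shuffle.

\section{The case of $SL(2)$}\label{sec:SL2}

For $G=SL(2)$ there is only one word. A band is a sequence of row vectors $v_k$ with $\det(v_k,v_{k+1})=1$. The matrix $g_k$ has rows $v_k,v_{k+1}$, and $g_{k-1}=z(t_k)g_k$ means that $v_{k-1}+v_{k+1}=t_kv_k$. The upper left entry of $z(t_a)\cdots z(t_b)$ is the irreducible polynomial
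\[
\kappa_{a,b}=\det(v_{a-1},v_{b+1}).
\]
Fix $r\ge2$. The $\kappa_{a,b}$ with $1\le a\le b\le r$ correspond to the diagonals and to one side of an $(r+2)$-gon. By the Ptolemy relations they are the cluster variables of a cluster algebra of type $A_{r-1}$, with one frozen variable $\kappa=\kappa_{1,r}$. One cluster is $(\kappa_{a,r})_{1\le a\le r}$, with $\hat\kappa_{a,r}=\kappa_{a+1,r}/\kappa_{a-1,r}$ for $a\geq2$, where $\kappa_{r+1,r}=1$. In particular the exchange matrices have full rank.

We allow any integral power of $\kappa$ in a cluster monomial. The cluster monomials then form a basis of $\Q[t_1,\dots,t_r,\kappa^{-1}]$, the classical basis of non-crossing monomials. Call a valuation \emph{monomial} in a cluster if its value on any Laurent polynomial in that cluster is the least of its values on the monomials which occur.

\begin{Lem}\label{lem:val}
Let $\nu$ be a $\Z$-valued valuation of $\Q(t_1,\dots,t_r)$ which is monomial in every cluster.
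\begin{itemize}
\item[(i)] For each sign $\epsilon$, there is a seed in which $\epsilon\,\nu(\hat x)\ge0$ for all mutable $x$.
\item[(ii)] The value of $\nu$ on a linear combination of cluster monomials is the least of its values on those which occur.
\end{itemize}
\end{Lem}

\begin{proof}
Since $\nu(1+\hat x)=\min(0,\nu(\hat x))$, the numbers $\nu(\hat x)$ obey the tropical mutation rule. So (i) is the completeness of the cluster fan in finite type \cite[\S2]{FG2}, applied to the exchange matrix and to its opposite.

For (ii), take a seed with all $\nu(\hat x)\ge0$. In it, a cluster monomial $\psi$ is a Laurent monomial $m_\psi$ times a polynomial in the $\hat x$ with constant term $1$, and the $m_\psi$ are pairwise distinct \cite{FZ2}. Thus $\nu(\psi)=\nu(m_\psi)$. Consider the $\psi$ of least valuation in the combination. By full rank, one of them has $m_\psi$ not equal to another such $m_{\psi'}$ times a monomial in the $\hat x$. This $m_\psi$ occurs in no other term, so it does not cancel.
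\end{proof}

\section{Bands}\label{sec:bands}

Fix a full word $\bi$ and put $R=R(G,\bi)$. We write $g_{k-1}=z_{i_k}(t_k)g_k$, and call the gap between the letters $i_k$ and $i_{k+1}$ \emph{position $k$}. Let $\Z[g_k]\subset R$ be the pullback of $\Z[G]$ by $g_k$, and put $\Z[t]=\Z[t_l\mid l\in\Z]$. A band is freely determined by one $g_k$ and all the $t_l$, so
\begin{equation}\label{eq:poly}
R=\Z[g_k]\otimes\Z[t]\qquad(k\in\Z).
\end{equation}
Hence $R$ is factorial, and the minors of the $g_k$ are prime in $R$.

If $(i_{k+1},\dots,i_l)$ is a reduced word for $u$, then \eqref{eq:cell} gives the gluing formula
\begin{equation}\label{eq:glue}
U^-g_l=U^-\bar u^{-1}g_k.
\end{equation}
It also follows from \eqref{eq:cell} that a braid move between positions $k$ and $l$ induces an isomorphism of schemes of bands. This isomorphism preserves $\Z[t]$, and all $g_m$ with $m\le k$ or $m\ge l$. We use it to identify the two rings.

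If $\bi$ repeats a word for a Coxeter element $c$ of length $n$, then by \eqref{eq:cell} the sequences $(g_{sn})_{s\in\Z}$ are exactly the $(G,c)$-bands of \cite{FL}. This word is full, because in the positive braid monoid $c^h$ is the square of the lift of $w_0$, where $h$ is the Coxeter number \cite{BS}.

\begin{Lem}\label{lem:full}
Let $k\in\Z$.
\begin{itemize}
\item[(i)] Braid moves on one side of position $k$ can turn the $N$ letters next to $k$ on that side into any given reduced word for $w_0$.
\item[(ii)] There is $g\in G(\Z[t])\,g_k$ with the following property. For each $u\in W$, braid moves to the right of $k$ produce a position $l\ge k+N$, preceded by a reduced word for $w_0$, such that $U^-g_l=U^-\bar u^{-1}g$.
\end{itemize}
\end{Lem}

\begin{proof}
In the positive braid monoid, the lift of $w_0$ commutes with every element up to a diagram automorphism. So a long segment starting or ending at $k$ is divisible, at that end, by the square of this lift. This gives (i).

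For (ii), let two reduced words for $w_0$ follow position $k$, and put $g=g_{k+N}$. Without changing $g$, make the first word end with a reduced word for $w_0u^{-1}$, and the second begin with one for $u$. Take $l=k+N+\ell(u)$ and apply \eqref{eq:glue}.
\end{proof}

The right action of $G$ on bands fixes the $t_k$. It commutes with a left action of $T$, in which $h$ sends $g_k$ to $h_kg_k$, where $h_0=h$ and $h_{k-1}=s_{i_k}(h_k)$. This action multiplies $t_k$ by $h_{k-1}^{\alpha_{i_k}}$. We call the weights for the right and left actions of $T$ the \emph{degree} and the \emph{left degree}.

\section{Cluster structure}\label{sec:cluster}

\subsection{Statement of the theorem}

Choose a reduced word $(j_1,\dots,j_N)$ for $w_0$, and put $v_l=s_{j_N}s_{j_{N-1}}\cdots s_{j_{l+1}}$ for $0\le l\le N$. Then $(g_k\,;\,\bar v_l)$ is a configuration over $\Frac R$. Its variables are the minors $\De_{\varpi_j,v_l\varpi_j}(g_k)$. Here is the precise form of Theorem~\ref{thm:A}.

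\begin{Thm}\label{thm:main}
Every shuffle of this configuration gives a seed in $\Frac R$, without frozen variables. Its cluster algebra $\cA$ and its upper cluster algebra are both equal to $R$.
\end{Thm}

For a Coxeter word, the seed of \cite{FL} is obtained by interlacing a reduced word for $w_0$ adapted to $c$ with a negative copy of itself.

\subsection{The initial seeds}

\begin{Lem}
The variables of any shuffle are algebraically independent.
\end{Lem}

\begin{proof}
Fix a position $m$ to the right of all negative letters. It is enough to treat the part of the word to the left of $m$. Exchange relations between non-zero elements preserve independence. So by Proposition~\ref{prop:moves}(i) we may assume that all negative letters sit at position $m$. The distinct minors $\De_j(g_m\bar v_l)$ are independent by \cite[Theorem 1.12]{FZ1}. The other variables are the $\De_{i_k}(g_{k-1}\bar w_0)$ with $k\le m$. By \eqref{eq:lin}, such a variable is a polynomial of degree one in $t_k$ over $\Q(g_m,t_{k+1},\dots,t_m)$.
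\end{proof}

Let $\cB$ be the cluster algebra of the configuration $(g_k\,;\,1)$, which has no negative letters. By placing the negative letters far to the left, we see that every finite subset of a cluster of $\cB$ lies in a cluster of $\cA$. By Proposition~\ref{prop:moves}, the sets of seeds of $\cA$ and $\cB$ do not depend on the choices made, and are unchanged by braid moves in $\bi$.

\begin{Lem}\label{lem:upper}
The upper cluster algebra of $\cA$ is contained in $R$.
\end{Lem}

\begin{proof}
The variables of a shuffle are primes of the factorial ring $R$. So it is enough to find, for each variable $x=\De_j(g_k\bar v)$ of one shuffle, another shuffle which contains neither $x$ nor $-x$. Move all negative letters far to the left if $v\varpi_j\ne\varpi_j$, and far to the right otherwise. A variable of the new shuffle with the same degree $v\varpi_j$ as $x$ has the form $\De_j(g_l\bar v)$ with $l$ far from $k$. This variable and $x$ occupy different chambers of a third shuffle, so they are algebraically independent.
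\end{proof}

\begin{Lem}\label{lem:t}
Each $t_k$ is a cluster variable of $\cB$.
\end{Lem}

\begin{proof}
By Lemma~\ref{lem:full}(i) we may assume that $i_{k+1}=i_k=i$. Mutation at the chamber between these two letters gives $(\De_i(g_{k-1})+\De_i(g_{k+1}))/\De_i(g_k)$. This equals $t_k$ by \eqref{eq:lin} and \eqref{eq:glue}.
\end{proof}

\subsection{Reflections}

\begin{Lem}\label{lem:reflect}
Let $(a_0,\dots,a_p\,;\,1)$ be a configuration with algebraically independent variables, and let $P$ be the group generated by the $\De_j(a_p)$. Suppose that the last $r$ letters form a reduced word for $u$. Then every cluster variable of
\[
(a_0,\dots,a_{p-r}\,;\,[a_p]_+^{-1}\bar u^{-1})
\]
is the product of an element of $P$ and a cluster variable of $(a_0,\dots,a_p\,;\,1)$.
\end{Lem}

\begin{proof}
For $0\le m\le r$, let $u_m\in W$ be the product of the last $m$ letters, and put $b_m=[a_p]_+^{-1}\bar u_m^{-1}$. Then $C_m=(a_0,\dots,a_{p-m}\,;\,b_0,\dots,b_m)$ is a configuration, and $C_0$ has the given seed. With $h=[a_p]_0$ we have
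\[
a_{p-m}b_m\in U^-\bar u_mU^-h\,\bar u_m^{-1}\subset U^-\,u_m(h)\,U.
\]
So the rightmost variables of $C_m$ are the $u_m(h)^{\varpi_j}$, and they generate $P$.

Take a shuffle of $C_{m-1}$ which ends with a positive letter, of colour $i$. Changing the sign of this letter gives a shuffle of $C_m$. In the notation of \eqref{eq:rule}, only $x_+$ changes. Since $u_m=s_iu_{m-1}$, it becomes $x_+^{-1}\prod_{j\neq i} x_j^{-c_{ji}}$. By \eqref{eq:rule}, $\hat x$ is then unchanged for every mutable $x$.

Thus the two seeds have the same variables modulo $P$, and the same $\hat x$ for mutable $x$. Both properties are preserved by mutation. Indeed $x'=M_-(1+\hat x)/x$, and the mutation rule for the $\hat x$ involves only the principal part of the exchange matrix. By induction, $C_0$ and $C_r$ have the same cluster variables modulo $P$. Finally, in the shuffle of $C_r$ with all negative letters first, the positive letters form a segment whose seed is that of $(a_0,\dots,a_{p-r}\,;\,b_r)$.
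\end{proof}

\begin{Lem}\label{lem:PBW}
Let $u_m$ be the product of the last $m$ letters of a reduced word for $w_0$. Let $g$ be a generic point of $G$, and put $a_{N-m}=\bar u_mg$. Let $A$ be the cluster algebra of $(a_0,\dots,a_N\,;\,1)$, with $\De(g)$ inverted. Then $[g]_-\in U^-(A)$ and $[g]_0\in T(A)$.
\end{Lem}

\begin{proof}
The statement on $[g]_0$ is clear. Write $u_m=s_ju_{m-1}$, and define $p_m\in\Z[U^-]$ by $p_m(y)=\De_j(\bar u_my\,\bar u_{m-1}^{-1})$. Lemma~\ref{lem:reflect} with $r=m-1$, applied to the variable of colour $j$ at position $N-m$, shows that $p_m([g]_-)\in A$.

The roots $\beta_m=u_{m-1}^{-1}\alpha_j$ are all the positive roots. The ring $\Z[U^-]$ is a polynomial ring in root coordinates, graded by sums of positive roots. The function $p_m$ has degree $\beta_m$, and $p_m(f_{\beta_m}(t))=\pm t$. So up to sign, $p_m$ is the coordinate of $\beta_m$ plus a polynomial in coordinates of smaller height. Hence the $p_m$ generate $\Z[U^-]$.
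\end{proof}

\begin{Prop}\label{prop:local}
For every $k$ we have $R\subset\cA[\De(g_k)^{-1}]$ and $R^U\subset\cB[\De(g_k)^{-1}]$.
\end{Prop}

\begin{proof}
We may assume that position $k$ is preceded by a reduced word for $w_0$. Put $g=\bar w_0^{-1}g_{k-N}$. By \eqref{eq:glue} we have $U^-g_{k-m}=U^-\bar u_mg$ for $0\le m\le N$. So Lemma~\ref{lem:PBW} applies to this segment, and $[g]_-$ and $[g]_0$ are defined over $\cB[\De(g_k)^{-1}]$. By \eqref{eq:poly}, their coordinates and the $t_l$ generate $R[\De(g_k)^{-1}]^U$. With Lemma~\ref{lem:t}, this proves the second inclusion.

It remains to show that $[g]_+=[g_k]_+$ is defined over $\cA[\De(g_k)^{-1}]$. Let $\iota$ be the anti-automorphism of $G$ which fixes $T$ and exchanges $e_i(t)$ with $f_i(-t)$. It fixes $\bar s_i$ and $\De_j$. Place all negative letters at position $k$. They form a segment with variables
\[
\De_j(g_k\bar v_l)=\De_j(\bar s_{j_{l+1}}\cdots\bar s_{j_N}\,\iota(g_k)).
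\]
Up to the sign of the exchange matrix, this is the seed of Lemma~\ref{lem:PBW} for $\iota(g_k)$. Since $[\iota(g_k)]_-=\iota([g_k]_+)$, we are done.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

To glue the inclusions of Proposition~\ref{prop:local} we need a partition of unity inside $\cA$.

\begin{Lem}\label{lem:unit}
Let $M\subset\Z[G]$ be the subring generated by the generalized minors. The elements $D_u=\prod_j\De_{u\varpi_j,\varpi_j}$, for $u\in W$, generate the unit ideal of $M$.
\end{Lem}

\begin{proof}
Let $\mathfrak p$ be a prime ideal of $M$. Choose a valuation ring $O$ of $\Q(G)$ dominating $M_{\mathfrak p}$, with valuation $\nu$, and put
\[
m_j(v)=\min_{u\in W}\nu(\De_{u\varpi_j,v\varpi_j})\ge0\qquad(v\in W).
\]
Let $g$ be the generic point of $G$, and fix $v$. The flag variety is proper, so $g\bar v=\gamma hn$ with $\gamma\in G(O)$, $h\in T$ and $n\in U$. Then $\De_{u\varpi_j,v\varpi_j}(g)=\De_j(\bar u^{-1}\gamma)\,h^{\varpi_j}$. The translates $\bar uU^-TU$ cover $G$, so for some $u$ all the $\De_j(\bar u^{-1}\gamma)$ are units of $O$. This single $u$ realizes the minimum $m_j(v)$ for every $j$.

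Apply \eqref{eq:FZ} to the shorter elements of $\{u,us_i\}$ and $\{v,vs_i\}$. We get
\[
m_i(v)+m_i(vs_i)\le-\sum_{j\ne i}c_{ji}\,m_j(v).
\]
Put $S_j=\sum_vm_j(v)$. Summing over $v$ gives $\sum_jc_{ji}S_j\le0$ for all $i$. The inverse of the Cartan matrix has positive entries, so $S_j\le0$, and all $m_j(v)$ vanish. Taking $v=1$ we find $u$ with $D_u\notin\mathfrak p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:upper} it is enough to show that $R\subset\cA$. Let $g$ be as in Lemma~\ref{lem:full}(ii). For $u\in W$ and the corresponding position $l$, we have $\De_{u\varpi_j,v\varpi_j}(g)=\De_j(g_l\bar v)$. Every $v\in W$ is one of $v_0,\dots,v_N$ for a suitable negative word. So all generalized minors of $g$ belong to $\cA$. Moreover $D_u(g)=\De(g_l)$.

Let $x\in R$. By Proposition~\ref{prop:local}, the ideal $\{a\in\cA\mid ax\in\cA\}$ contains a power of each $D_u(g)$. By Lemma~\ref{lem:unit} it contains $1$.
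\end{proof}

\section{$U$-invariants}\label{sec:U}

\subsection{Upper cluster structure}

\begin{proof}[Proof of Theorem \ref{thm:B}(i)]
A seed $\Sigma$ of $\cB$ contains all the $\De_j(g_k)$ for $k$ large. So $R^U\subset\cL(\Sigma)$ by Proposition~\ref{prop:local}.

Conversely, let $y$ lie in the upper cluster algebra of $\cB$. It is $U$-invariant, and the only primes of $R$ which can occur in its denominator are initial variables $x$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:div}(i), $x$ divides no variable of the seed mutated at $x$. Since $y$ is a Laurent polynomial in that seed too, $y\in R$.
\end{proof}

Let $V(\lambda)$ be the irreducible representation over $\Q$ with highest weight vector $v_\lambda$. By \eqref{eq:poly}, $R^U$ is graded by dominant weights, and $R^U_0=\Z[t]$. The elements of $\Q\otimes R^U_\lambda$ are the functions
\begin{equation}\label{eq:xi}
\phi=\langle\xi_\phi,\,g_0v_\lambda\rangle,\qquad\xi_\phi\in\Q[t]\otimes V(\lambda)^*.
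\end{equation}
By Lemma~\ref{lem:div}(ii), cluster variables are homogeneous for the degree and for the left degree. A fundamental weight is not a sum of two non-zero dominant weights. Therefore
\begin{equation}\label{eq:span}
\cB_{\varpi_j}\text{ is spanned over }\Z[t]\text{ by the cluster variables of degree }\varpi_j.
\end{equation}

\subsection{Groups with non-trivial centre}

Call a vertex $j$ \emph{good} if $R^U_{\varpi_j}\subset\Q\otimes\cB$. The algebra $\Q[G]^U$ is generated in fundamental degrees, so Theorem~\ref{thm:B}(ii) says that all vertices are good.

If $\varpi_m$ is minuscule, then $m$ is good. Indeed, with $g$ as in Lemma~\ref{lem:full}(ii), the cluster variables
\begin{equation}\label{eq:psi}
\psi_w=\De_{w\varpi_m,\varpi_m}(g)\qquad(w\in W)
\end{equation}
span $\Q\otimes R^U_{\varpi_m}$ over $\Q[t]$. Write $j\xrightarrow{m}i$ if $\varpi_m$ is minuscule and $\varpi_i-\varpi_m\in W\varpi_j$.

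\begin{Prop}\label{prop:good}
If $j$ is good and $j\xrightarrow{m}i$, then $i$ is good.
\end{Prop}

\begin{proof}
Write $\varpi_i-\varpi_m=u^{-1}\varpi_j$. Since $\varpi_i$ is dominant, the extremal vector $\bar u^{-1}v_{\varpi_j}$ is killed by $E_l^{\delta_{lm}+1}$ for every Chevalley generator $E_l$. By the tensor product criterion of \cite[Theorem 2.1]{PRV}, there is a highest weight vector of weight $\varpi_i$ of the form
\[
\eta=\bar u^{-1}v_{\varpi_j}\otimes v_{\varpi_m}+\cdots\ \in V(\varpi_j)\otimes V(\varpi_m).
\]
Here the omitted terms have lower weight in the second factor. For $\phi$ of degree $\varpi_j$ and $\psi$ of degree $\varpi_m$, put
\[
\phi*\psi=\langle\xi_\phi\otimes\xi_\psi,\,g_0\eta\rangle.
\]
This product is bilinear over $\Q[t]$. Its values span $\Q\otimes R^U_{\varpi_i}$, because every linear form on $V(\varpi_i)$ extends to the tensor product. By \eqref{eq:span}, it is enough to show that $\phi*\psi\in\Q\otimes\cB$ when $\phi$ is a cluster variable.

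Say that $\phi$ is a cluster variable of the segment between positions $k'<0$ and $k>0$. Apply Lemma~\ref{lem:full}(ii) at position $k$. We may take $\psi=\psi_w$ as in \eqref{eq:psi}, so that $\psi=\De_m(g_l)$ for a position $l\ge k+N$ preceded by a reduced word for $w_0$. By further braid moves, this word ends with a reduced word for $u$.

Put $n=[g_l]_+$. For $v\in V(\varpi_m)$, the function $\langle\xi_\psi,g_0n^{-1}v\rangle$ is the coefficient of $v_{\varpi_m}$ in $[g_l]_-[g_l]_0v$. It equals $\psi$ if $v=v_{\varpi_m}$, and $0$ if $v$ has lower weight. Since $\eta=n^{-1}\eta$, we obtain
\[
\phi*\psi=\psi\cdot\langle\xi_\phi,\,g_0n^{-1}\bar u^{-1}v_{\varpi_j}\rangle.
\]
The last factor is the value of $\phi$ on the band multiplied on the right by $n^{-1}\bar u^{-1}$. So it is a cluster variable of $(g_{k'},\dots,g_{l-\ell(u)}\,;\,n^{-1}\bar u^{-1})$. By Lemma~\ref{lem:reflect},
\[
\phi*\psi=y\prod_a\De_a(g_l)^{r_a}\qquad(r_a\in\Z),
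\]
where $y$ is $1$ or a further variable of a cluster containing the $\De_a(g_l)$. These primes do not divide $y$, by Lemma~\ref{lem:div}(i). As $\phi*\psi$ is regular, all $r_a\ge0$, and $\phi*\psi\in\cB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
In type $A_n$ all vertices are minuscule. In the other types, every vertex is reached from a minuscule one:
\[
\begin{array}{ll}
B_n:& n\xrightarrow{n}i\quad(i<n),\\
C_n:& i-1\xrightarrow{1}i\quad(i>1),\\
D_n:& n\xrightarrow{n}i\ \text{ or }\ n-1\xrightarrow{n}i\quad(i\le n-2),\\
E_6:& 1\xrightarrow{1}3\xrightarrow{1}4,\qquad 6\xrightarrow{6}5,\qquad 6\xrightarrow{1}2,\\
E_7:& 7\xrightarrow{7}6\xrightarrow{7}5\xrightarrow{7}4,\qquad 7\xrightarrow{7}1\xrightarrow{7}2\xrightarrow{7}3.
\end{array}
\]
The classical cases are clear in the standard coordinates. For $7\xrightarrow{7}1$, apply to $\varpi_7$ the reflections $7,6,5,4,3,2,4,5,6,7$ in turn. For the other arrows $j\xrightarrow{m}i$ in type $E$, apply to $\varpi_j$ the reflections along the path from $j$ to $m$ in the Dynkin diagram.
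\end{proof}

\subsection{Values of cluster variables}

For $\phi\in R$, let $\phi^\circ\in\Z[G]$ be the function of $g_0$ obtained by setting all $t_k$ equal to $0$. This subsection proves the following.

\begin{Prop}\label{prop:values}
Let $\phi$ be a cluster variable of $\cB$. Then
\[
\phi^\circ(n\,f_\alpha(1))\in\{0,1,-1\}
\]
for every $n\in\overline W$ and every positive root $\alpha$.
\end{Prop}

We need three facts on $K_2$. Let $Y$ be an integral scheme, smooth over $\Z$ or $\Q$. Let $\cK(Y)\subset K_2(\Q(Y))\otimes\Q$ be the common kernel of the tame symbols at the points of codimension one.
\begin{itemize}
\item[(K1)] $\cK(Y)$ is the group of global sections of the Zariski sheaf $K_2$, tensored with $\Q$. This is Gersten's conjecture for $K_2$, proved in \cite{Qu} over a field and in \cite{Bl,GL} for smooth schemes over a discrete valuation ring. In particular $\cK$ is contravariant for all morphisms.
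\item[(K2)] The divisors of the tame symbols of any element of $K_2(\Q(Y))$ add up to zero \cite{Qu}.
\item[(K3)] $\cK(\A^r_\Q)=K_2(\Q)\otimes\Q=0$.
\end{itemize}

Take a finite word $(i_1,\dots,i_L)$ containing every colour. Let $X=\Spec\Z[t_1,\dots,t_L]$ be the scheme of finite bands $(g_0,\dots,g_L)$ with $g_L=1$, and let $X^\circ$ be the locus where $\De(g_0)$ is invertible. The rightmost variables of $(g_0,\dots,g_L\,;\,1)$ equal $1$ on $X$, and we delete them. The other $L$ variables are independent by \eqref{eq:lin}. They form a seed whose frozen variables are the $\De_j(g_0)$. The next lemma is known over $\C$ \cite{SW}; we need it over $\Z$.

\begin{Lem}\label{lem:X}
Let $\Sigma$ be any seed of $X$.
\begin{itemize}
\item[(i)] The cluster algebra of $\Sigma$ is $\Z[X]$. Hence $\Spec\cL(\Sigma)$ is open in $X^\circ$.
\item[(ii)] A point of codimension one of $X^\circ$ outside this open set is the generic point of a divisor $x=0$, with $x$ mutable. It lies in $\Spec\cL(\mu_x\Sigma)$.
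\item[(iii)] The $\hat x$, for $x$ mutable, are multiplicatively independent.
\end{itemize}
\end{Lem}

\begin{proof}
(i) Extend the word to a full word. By Theorem~\ref{thm:main} and \eqref{eq:poly}, the cluster variables of our segment lie in $\Z[g_L][t_1,\dots,t_L]$. So they restrict to elements of $\Z[X]$. Conversely, the configurations $(g_0,\dots,g_m\,;\,g_L^{-1},\dots,g_m^{-1})$ have all their rightmost variables equal to $1$. Changing the sign of the last letter passes from $m$ to $m-1$ without changing the variables or the exchange relations. Hence $t_m=\De_{i_m}(g_{m-1}g_m^{-1})$ is a cluster variable.

(ii) A divisor of $x$ in $\Z[X^\circ]$ is a unit of $\cL(\Sigma)$, so it is a Laurent monomial up to sign. By Lemma~\ref{lem:div}(i), a Laurent monomial in $\Z[X^\circ]$ has non-negative exponents in the mutable variables. So $x$ is prime, and by the same lemma it divides no variable of $\mu_x\Sigma$.

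(iii) In the initial seed, order the chambers by their right ends. The first variable occurring in $\hat x$ is the left neighbour of $x$, which gives independence. The rank is invariant under mutation \cite[Lemma 3.2]{BFZ}.
\end{proof}

Let $q_i$ be the squared length of a long root divided by that of $\alpha_i$. Then $q_ic_{ji}=q_jc_{ij}$. Put $q_x=q_i$ if $x$ sits at a vertex of colour $i$, so that $(q_xb_{yx})$ is skew-symmetric. The class
\[
\Omega_X=\sum_{x,y\in\Sigma}q_xb_{yx}\,\{y,x\}\ \in K_2(\Q(X))\otimes\Q
\]
does not depend on $\Sigma$, because $\{\hat x,1+\hat x\}$ is torsion \cite[\S6]{FG2}. By Lemma~\ref{lem:X}(ii), it belongs to $\cK(X^\circ)$.

\begin{Lem}\label{lem:rigid}
Let $Z^\circ$ be the scheme $X^\circ$ for $SL(2)$ and a word of even length $r\ge2$, with class $\Omega_Z$.
\begin{itemize}
\item[(i)] We have $\cK(Z^\circ)=\Q\,\Omega_Z$.
\item[(ii)] Let $a:\Gm\times Z'\to Z'$ be an action on a non-empty affine open subset of $Z^\circ_\Q$. Let $F\in\Q[Z^\circ]$ be invariant and invertible on $Z'$. Suppose that $a^*\Omega-\Omega=\{\tau,F\}$ for some $\Omega\in\cK(Z^\circ)$, where $\tau$ is the coordinate of $\Gm$. Then a positive power of $F$ is a cluster monomial.
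\end{itemize}
\end{Lem}

\begin{proof}
(i) The complement of $Z^\circ$ in $\A^r_\Z$ is the divisor $D=\{\kappa=0\}$. The first column of $g_0$ is $(\kappa,\kappa_{2,r})$, and $\kappa=t_1\kappa_{2,r}-\kappa_{3,r}$. So $D\simeq\Spec\Z[t_2,\dots,t_r,\kappa_{2,r}^{-1}]$, and its units are the $\pm\kappa_{2,r}^m$. By (K2), the tame symbol along $D$ of an element of $\cK(Z^\circ)$ is a rational power of $\kappa_{2,r}$. That of $\Omega_Z$ is $\kappa_{2,r}^{\pm2}$. Now (i) follows from (K3).

(ii) Write $\Omega=c\,\Omega_Z$. If $c=0$, the tame symbol at $\tau=0$ shows that $F^2=1$. Assume that $c\ne0$. Applying $d\log$, we see that each element of $\Gm$ preserves the $2$-form $d\log\Omega_Z$. As $r$ is even, this form is non-degenerate. Its top power is a non-zero multiple of $\bigwedge_{x\in\Sigma}d\log x$, for every seed $\Sigma$.

The action grades $\Q[Z']$. For non-zero $f\in\Q[Z']$, let $f_\low$ be its component of least degree $\nu(f)$, and let $-\nu'(f)$ be its greatest degree. Then $\nu$ and $\nu'$ are valuations. Letting $\tau$ tend to $0$ in the invariance of the volume form gives
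\[
\bigwedge_{x\in\Sigma}d\log x_\low=\bigwedge_{x\in\Sigma}d\log x\ne0.
\]
So the $x_\low$ are algebraically independent, and $\nu$ is monomial in every cluster. The same holds for $\nu'$.

By Lemma~\ref{lem:val}(i), choose $\Sigma$ with $c\,\nu(\hat x)\ge0$ for all mutable $x$. The tame symbol of our identity at $\tau=0$ reads
\[
F=\prod_{x\in\Sigma}x_\low^{\,2c\,\nu(\hat x)}\qquad\text{in }\Q(Z')^\times\otimes\Q.
\]
Thus $F^m=\psi_\low$ for some $m>0$ and some cluster monomial $\psi$. Since $F$ has degree $0$, we have $\nu(\psi)=0<\nu(F^m-\psi)$. By Lemma~\ref{lem:val}(ii), $\psi$ occurs in the expansion of $F^m$ in cluster monomials. The same lemma for $\nu'$ now gives $\nu'(\psi)\ge\nu'(F^m)=0$. So $\psi$ is homogeneous, and $\psi=F^m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:values}]
\emph{Step 1: a finite word.} The function $\phi$ is a mutable cluster variable of a finite segment of $\bi$. It is a regular function of the $g_k$ in that segment. We prolong the segment on both sides by letters of our choice, and renumber it as $(i_1,\dots,i_L)$. Put $n_k=\bar s_{i_{k+1}}\cdots\bar s_{i_L}$. The $\bar s_i$ generate the finite group $\overline W$ as a monoid. So we can arrange that:
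\begin{itemize}
\item the letters added on the right end with a reduced word for $w_0$;
\item on the original segment, the band at which we evaluate $\phi$ is $g_k=n_kf_\alpha(1)$;
\item $n_0=1$.
\end{itemize}
We regard $\phi$ as a mutable cluster variable on the scheme $X$ of this word.

\smallskip
\emph{Step 2: a fixed locus.} An element $h\in T$ acts on $X$ by $g_k\mapsto n_khn_k^{-1}g_kh^{-1}$. The coordinate $t_k$ has weight $\pm n_k^{-1}\alpha_{i_k}$. Let $Z\subset X$ be the fixed locus of the subtorus of codimension one on which $\alpha$ is trivial. It is the coordinate subspace of those $t_k$ for which $n_k\alpha=\pm\alpha_{i_k}$. These indices $k_1<\dots<k_r$ are those at which the root $n_k\alpha$ changes sign. By Step 1, $r$ is even and positive, and $k_r$ lies to the right of the original segment.

Put $\gamma_k=n_k^{-1}g_k$, so that $\gamma_{k-1}=n_k^{-1}f_{i_k}(-t_k)n_k\cdot\gamma_k$. For suitable signs in $t'_m=\pm t_{k_m}$, we get on $Z$
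\[
g_0=e_\alpha(t'_1)f_\alpha(-t'_2)\cdots e_\alpha(t'_{r-1})f_\alpha(-t'_r)=\varphi_\alpha\bigl(\pm z(t'_1)\cdots z(t'_r)\bigr).
\]
Hence $\De_j(g_0)=(\pm\kappa)^{\langle\varpi_j,\alpha^\vee\rangle}$ on $Z$, and $Z\cap X^\circ$ is the scheme $Z^\circ$ of Lemma~\ref{lem:rigid}.

Let $p\in Z$ be the point $(t'_1,\dots,t'_r)=(0,\dots,0,-1)$. At $p$ we have $g_k=n_kf_\alpha(1)$ for $k<k_r$. So $\phi(p)$ is the number to be computed, and all $\De_j(g_0)$ equal $1$ at $p$. Every $\kappa_{a,b}(p)$ is an entry of $\bar s^{\,m}$ or of $\bar s^{\,m}f(1)$ in $SL(2)$. Thus every cluster monomial of $Z^\circ$ takes the value $0$ or $\pm1$ at $p$. We may assume that $\phi(p)\neq0$.

\smallskip
\emph{Step 3: an action of $\Gm$.} Let $\Sigma$ be a seed of $X$ containing $\phi$. By Lemma~\ref{lem:X}(iii), we can give integral degrees $\delta(x)$ to its variables so that $\delta(\hat\phi)>0$, and $\delta(\hat x)=0$ for all other mutable $x$. The resulting action of $\Gm$ on $\Q(X)$ preserves $\Q\otimes\cL(\Sigma)$. It also preserves $\Q\otimes\cL(\mu_x\Sigma)$ for $x\ne\phi$, since $x'$ is homogeneous. By Lemma~\ref{lem:X}(ii), the intersection of these rings is the ring of $Y=X^\circ_\Q\setminus\{\phi=0\}$. So we get an action $a$ of $\Gm$ on $Y$. From the definition of $\Omega_X$,
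\begin{equation}\label{eq:moment}
a^*\Omega_X-\Omega_X=\{\tau,F\},\qquad F=\prod_{x\in\Sigma}x^{2q_x\delta(\hat x)}.
\end{equation}
The function $F$ is a positive power of $\phi$ times a Laurent monomial in the $\De_j(g_0)$. It is invariant, by skew-symmetry.

The variables of $\Sigma$ are eigenfunctions for $T$, by Lemma~\ref{lem:div}(ii). So $a$ commutes with $T$, and preserves $Z'=Z\cap Y$. By (K1), $\Omega_X$ restricts to an element of $\cK(Z^\circ)$, and \eqref{eq:moment} restricts to $\Gm\times Z'$. By Lemma~\ref{lem:rigid}(ii), a positive power of $F|_{Z^\circ}$ is a cluster monomial. Evaluating at $p$, we find that a positive power of the integer $\phi(p)$ is $\pm1$.
\end{proof}

\subsection{Groups with trivial centre}

Let $G$ be of type $E_8$, $F_4$ or $G_2$. Let $\theta$ be the highest root and $\lambda$ the highest short root, with $\lambda=\theta$ in type $E_8$. Both are fundamental weights. The zero weight space $V(\lambda)_0$ has dimension $8$, $2$ or $1$ respectively.

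\begin{Prop}\label{prop:zero}
If $\phi$ is a cluster variable of $\cB$ of degree $\lambda$ and left degree $0$, then $\phi^\circ=0$.
\end{Prop}

\begin{proof}
Let first $\phi$ have left degree $0$ and degree $\mu\in\{\theta,\lambda\}$. By \eqref{eq:xi}, $\phi^\circ(g)=\langle\xi,gv_\mu\rangle$ for a linear form $\xi$ of weight $0$. Let $v_\mu^0$ be the component of weight $0$ of $f_\mu(1)v_\mu$. Proposition~\ref{prop:values} gives
\begin{equation}\label{eq:small}
\phi^\circ(\bar wf_\mu(1))=\langle\xi,wv^0_\mu\rangle\in\{0,1,-1\}\qquad(w\in W).
\end{equation}
For $\mu=\theta$ the representation is the adjoint one, and we normalize $v_\theta$ so that $v_\theta^0$ is the coroot $\theta^\vee$.

\smallskip
\emph{Type $E_8$.} By \eqref{eq:small}, $\xi$ is a weight whose values on all coroots are $0$ or $\pm1$. As $E_8$ has no minuscule weight, $\xi=0$.

\smallskip
\emph{Types $F_4$ and $G_2$.} Let $p=2$ or $3$ respectively, and let $\sigma$ be the symmetry of the Coxeter graph. We also write $\sigma$ for the induced automorphism of $W$. Over $\mathbb F_p$, the group $G$ has the special isogeny $\pi$ given by
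\[
\pi(e_i(t))=e_{\sigma i}(t^{q_i}),\qquad\pi(f_i(t))=f_{\sigma i}(t^{q_i})
\]
\cite[\S10]{St}. We have $\pi(\bar w)=\overline{\sigma w}$ and $\pi^*\De_{\sigma j}=\De_j^{q_j}$. For a suitable choice of $\varphi_\lambda$, we also have $\pi(f_\theta(1))=f_\lambda(1)$. The isogeny maps $(G,\sigma\bi)$-bands to $(G,\bi)$-bands, and $\sigma\bi$ is full.

Let $x$ be an initial variable for $\bi$, and $\tilde x$ the variable of the same chamber for $\sigma\bi$. Since $q_jc_{\sigma j,\sigma i}=q_ic_{ji}$, we have modulo $p$
\[
\pi^*x=\tilde x^{\,q},\qquad\pi^*\hat x=\bigl(\hat{\tilde x}\bigr)^{q},\qquad\text{where }q=q_{\tilde x}\in\{1,p\}.
\]
These relations are preserved by simultaneous mutation. Indeed, the second one says that the two exchange matrices are conjugate by a positive diagonal matrix. Moreover the $q$-th power is additive modulo $p$, and no cluster variable is divisible by $p$, by Theorem~\ref{thm:main}.

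Now let $\phi$ have degree $\lambda$ and left degree $0$. Then $\pi^*\phi=\tilde\phi^{\,q}$ modulo $p$, for a cluster variable $\tilde\phi$. The degree of $\pi^*\phi$ is the fundamental weight $\theta$. So $q=1$, and $\tilde\phi$ has degree $\theta$ and left degree $0$. Let $\xi$ and $\tilde\xi$ be the two linear forms. The numbers $\langle\xi,\sigma(w)v_\lambda^0\rangle$ and $\langle\tilde\xi,w\theta^\vee\rangle$ are congruent modulo $p$. By \eqref{eq:small},
\begin{equation}\label{eq:iff}
\langle\xi,\sigma(w)v_\lambda^0\rangle=0\iff\langle\tilde\xi,w\theta^\vee\rangle=0.
\end{equation}

No long root is a weight of $V(\lambda)$, so reflections in long roots act trivially on $V(\lambda)_0$. Let $S$ be the set of long roots orthogonal to $\tilde\xi$. Since $\sigma$ exchanges long and short reflections, \eqref{eq:iff} shows that $S$ is stable under reflections in short roots. The set $S$ is not empty: there are three long roots with sum $0$, and three numbers $\pm1$ cannot have sum $0$. The short roots form an irreducible root system of full rank, so $S$ spans the whole weight space. Thus $\tilde\xi=0$.

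By \eqref{eq:iff}, $\xi$ vanishes on $Wv_\lambda^0$. This set spans $V(\lambda)_0$, because $V(\lambda)_0$ is obtained by lowering the weight spaces $V(\lambda)_{\alpha_i}$, and these are extremal or zero. Hence $\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(iii)]
Send $\phi\in R^U$ to the component of $\phi^\circ$ of degree $\lambda$ and left degree $0$. This maps $R^U$ onto a free abelian group of rank $\dim V(\lambda)_0>0$. By \eqref{eq:span} and Proposition~\ref{prop:zero}, it kills $\cB$. So $K\otimes(R^U/\cB)\ne0$ for every field $K$.
\end{proof}

Explicitly, the function $\langle\xi,g_0v_\lambda\rangle$ lies outside $\Q\otimes\cB$ for every non-zero $\xi\in V(\lambda)^*$ of weight $0$.

\section{Bands and quantum affine algebras}\label{sec:qaa}

Let $\g$ be a simple Lie algebra with minimal symmetrizer $(d_i)$. In this section $i$ and $j$ denote vertices of the Dynkin diagram of $\g$. The algebra $\cA_e(\g)$ is defined by a quiver $\Gamma$ \cite{HL,GHL2}. This is one connected component of the quiver with vertices $(i,r)$, $r\in\Z$, and arrows
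\[
(i,r)\to(i,r+2d_i),\qquad(i,r)\to(j,r-\max(d_i,d_j))\quad\text{for $j$ adjacent to $i$}.
\]
The quiver of $\cA_{w_0}(\g)$ is obtained from $\Gamma$ by local operations performed far apart, one for each letter of a reduced word for the longest element \cite[\S3]{GHL2}. The operation for $s_i$ is recalled in the proof below.

\begin{proof}[Proof of Corollary \ref{cor:GHL}]
Call $(i,r\bmod2d_i)$ the \emph{column} of the vertex $(i,r)$. There are $d_i$ columns over $i$. Join two distinct columns if an arrow connects them. The result is the simply-laced Dynkin diagram of the group $G$ in the statement.

View $(i,r)$ as the interval from $r-d_i$ to $r+d_i$. Put a positive letter at every endpoint, coloured by the column. Letters at the same point have non-adjacent colours, and we order them in any periodic way. This gives a periodic word $\bi$ whose chambers are the vertices of $\Gamma$. Its letters are the vertices of the repetition quiver of Fujita and Oh. That quiver contains the twisted Auslander--Reiten quivers as convex subquivers, and their compatible readings are reduced words for $w_0$ \cite[\S2]{FO}. So, after commutations, $\bi$ contains a reduced word for $w_0$. Being periodic, it is full.

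Draw an arrow $x\to y$ when $b_{yx}=1$. By \eqref{eq:rule}, each chamber has an arrow to its right neighbour. Two chambers of adjacent colours are joined exactly when they overlap without being nested, and the arrow then points to the left one. This quiver is $\Gamma$, so $\cB=\cA_e(\g)$.

Now insert a negative letter of the colour of $x=(i,r)$, just after the left end of $x$. This splits off a new chamber $*$. By \eqref{eq:rule}, the quiver changes as follows:
\begin{itemize}
\item the arrow $(i,r-2d_i)\to x$ becomes $(i,r-2d_i)\to*\leftarrow x$;
\item each arrow $x\to(j,r-\max(d_i,d_j))$ now starts at $*$;
\item if $d_i=1<d_j$ for a neighbour $j$, we add arrows $*\to y\to x$, where $y=(j,r)$ if $d_j=2$, and $y=(j,r\pm1)$ if $d_j=3$.
\end{itemize}
Doing this at the $d_i$ vertices $(i,r),(i,r-2),\dots,(i,r-2d_i+2)$ is exactly the operation attached to $s_i$ in \cite[Definition 3.1]{GHL2}. It inserts one negative letter for each column over $i$. By the usual folding of Weyl groups \cite[\S11]{St}, this substitution turns a reduced word for the longest element of the Weyl group of $\g$ into a reduced word for $w_0\in W$. So the quiver of $\cA_{w_0}(\g)$ is that of a shuffle as in Theorem~\ref{thm:main}, and $\cA_{w_0}(\g)\simeq R(G,\bi)$. The last assertion follows from \eqref{eq:poly} and Theorem~\ref{thm:main}.
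\end{proof}

The group $G$ of Corollary~\ref{cor:GHL} has trivial centre only when $\g$ is of type $E_8$. So by Theorem~\ref{thm:B}, the algebra $\Q\otimes\cA_e(\g)$ is the full ring of $U$-invariants in $\Q\otimes\cA_{w_0}(\g)$ if and only if $\g$ is not of type $E_8$.

\begin{thebibliography}{KLLPW}
\small
\bibitem[BFZ]{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
\bibitem[Bl]{Bl} S. Bloch, \emph{A note on Gersten's conjecture in the mixed characteristic case}, Contemp. Math. 55 (1986).
\bibitem[BS]{BS} E. Brieskorn, K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972).
\bibitem[DD]{DD} J. Desmet, A. Dey, \emph{A note on generators of coordinate rings}, arXiv:2611.39764.
\bibitem[FG1]{FG1} V. Fock, A. Goncharov, \emph{Cluster $\mathcal X$-varieties, amalgamation, and Poisson--Lie groups}, Progr. Math. 253 (2006).
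\bibitem[FG2]{FG2} V. Fock, A. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[FZ1]{FZ1} S. Fomin, A. Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. 12 (1999).
\bibitem[FZ2]{FZ2} S. Fomin, A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. 143 (2007).
\bibitem[FL]{FL} L. Francone, B. Leclerc, \emph{Cluster structures on schemes of bands}, arXiv:2504.14012.
\bibitem[FHOO]{FHOO} R. Fujita, D. Hernandez, S.-j. Oh, H. Oya, \emph{Isomorphisms among quantum Grothendieck rings and cluster algebras}, arXiv:2304.02562.
\bibitem[FO]{FO} R. Fujita, S.-j. Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, arXiv:2007.03159.
\bibitem[GHL1]{GHL1} C. Geiss, D. Hernandez, B. Leclerc, \emph{Representations of shifted quantum affine algebras and cluster algebras I: the simply laced case}, Proc. Lond. Math. Soc. 129 (2024).
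\bibitem[GHL2]{GHL2} C. Geiss, D. Hernandez, B. Leclerc, \emph{Representations of shifted quantum affine algebras and cluster algebras II: non simply-laced types and cluster expansions}, arXiv:2610.37184.
\bibitem[GLS]{GLS} C. Geiss, B. Leclerc, J. Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. 18 (2013).
\bibitem[GL]{GL} H. Gillet, M. Levine, \emph{The relative form of Gersten's conjecture over a discrete valuation ring: the smooth case}, J. Pure Appl. Algebra 46 (1987).
\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. 2 (2015).
\bibitem[HL]{HL} D. Hernandez, B. Leclerc, \emph{Cluster algebras and category $\mathcal O$ for representations of Borel subalgebras of quantum affine algebras}, Algebra Number Theory 10 (2016).
\bibitem[KLLPW]{KLLPW} J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet, A. Weekes, \emph{Category $\mathcal O$ for truncated shifted Yangians and the bi-infinite Bott--Samelson variety}, arXiv:2607.04480.
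\bibitem[M]{M} G. Muller, \emph{Locally acyclic cluster algebras}, Adv. Math. 233 (2013).
\bibitem[O]{O} H. Oya, \emph{A note on a cluster structure of the coordinate ring of a simple algebraic group}, arXiv:2504.09011.
\bibitem[OQY]{OQY} H. Oya, F. Qin, M. Yakimov, \emph{Integral cluster structures on quantized coordinate rings}, arXiv:2512.05228.
\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao, V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).
\bibitem[Qu]{Qu} D. Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341 (1973).
\bibitem[SW]{SW} L. Shen, D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma 9 (2021).
\bibitem[St]{St} R. Steinberg, \emph{Lectures on Chevalley groups}, Yale University, 1968.
\end{thebibliography}

\end{document}
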